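\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\newtheorem{con}{Conjecture}
\newtheorem{op}{Problem}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title{Extremal forests for the domination game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the domination game, Dominator and Staller take turns playing vertices of a graph $G$, and every move has to dominate a new vertex. Dominator wants a short game and Staller a long one. The length of the game under optimal play, with Dominator moving first, is the game domination number $\gamma_g(G)$.

It is known that $\gamma_g(G)\le 3n/5$ for every isolate-free graph of order $n$. We determine all forests for which equality holds, proving a conjecture of Henning and L\"owenstein. The proof assigns a dyadic number to each position of the game, in such a way that the numbers add over disjoint unions. With the same tool we disprove the conjecture of Bujt\'as, Ir\v{s}i\v{c} and Klav\v{z}ar that $\gamma_g(G)\le\lceil n/2\rceil$ for graphs of minimum degree at least 2: infinitely many such graphs have $\gamma_g(G)\ge 10n/19$.

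\bigskip
\noindent\textbf{AMS Subject Classification:} 05C57, 91A43, 05C69
\end{abstract}

\section{Introduction}

\subsection{Domination game}

The domination game is due to Bre\v{s}ar, Klav\v{z}ar and Rall \cite{BKR}. Two players, Dominator and Staller, alternately play vertices of a graph $G$. A played vertex dominates itself and its neighbors, and a move is legal if it dominates some vertex for the first time. Play stops once all vertices are dominated. Dominator tries to keep the number of moves small, and Staller tries to make it large. Under optimal play this number is denoted by $\gamma_g(G)$ if Dominator starts and by $\gamma_g'(G)$ if Staller starts.

\subsection{Standard definitions}

We write $N[v]$ for the closed neighborhood of $v$ and $\delta(G)$ for the minimum degree of $G$. A graph is \emph{isolate-free} if $\delta(G)\ge1$. To attach an \emph{arm} to a vertex $y$ means to add two new vertices $s,\ell$ and the edges $ys$ and $s\ell$.

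\subsection{Results on the domination game}

Kinnersley, West and Zamani \cite{KWZ} conjectured that $\gamma_g(G)\le 3n/5$ for isolate-free forests, and more generally isolate-free graphs, of order $n$. Bujt\'as \cite{B} proved this for forests without two leaves at distance 4, and obtained the bound $5n/8$ for all isolate-free forests. Schmidt \cite{S} enlarged the first class, Marcus and Peleg \cite{MP} treated all forests, and Versteegen \cite{V} proved the conjecture for all graphs.

This leaves the question of when the bound is attained. Bre\v{s}ar, Klav\v{z}ar, Ko\v{s}mrlj and Rall \cite{BKKR} found the extremal trees with at most 20 vertices by computer and constructed infinitely many more. Henning and L\"owenstein \cite{HL} found a larger family $\cT$, which can be described recursively. Take any tree $H$ and attach two arms to each of its vertices. Then repeat the following step any number of times: delete a leaf and attach three arms to its neighbor.

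\begin{con}[Henning and L\"owenstein, \cite{HL}]\label{conHL}
If $G$ is an isolate-free forest of order $n$ with $\gamma_g(G)=3n/5$, then every component of $G$ belongs to $\cT$.
\end{con}

Our main result confirms this conjecture.

\begin{Theorem}\label{th1}
Let $G$ be an isolate-free forest of order $n$. If every component of $G$ belongs to $\cT$, then $\gamma_g(G)=3n/5$. In all other cases
$$\gamma_g(G)\le\frac{3n-1}{5}.$$
\end{Theorem}

Every member of $\cT$ has a vertex with two arms. So the bound of \cite{B} is never attained in the class for which it was proved.

\begin{crl}
If $G$ is an isolate-free forest of order $n$ without two leaves at distance 4, then $\gamma_g(G)\le(3n-1)/5$.
\end{crl}

The extremal forests have many leaves, and a much smaller bound has been expected for graphs with none.

\begin{con}[Bujt\'as, Ir\v{s}i\v{c} and Klav\v{z}ar, \cite{BIK}]\label{conBIK}
If $G$ has order $n$ and $\delta(G)\ge2$, then $\gamma_g(G)\le\ce{n/2}$.
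\end{con}

A weaker version, with the bound $n/2+C$ for a constant $C$, is also posed in \cite{BIK}. Portier and Versteegen \cite{PV} proved the upper bound $(10n+1)/17$. We show that both versions are false.

\begin{Theorem}\label{th2}
For every $t\ge1$ there is a graph of order $19t$ with minimum degree 2 and $\gamma_g\ge10t$. There is also a connected graph of order $25t$ with minimum degree 2 and $\gamma_g\ge13t$.
\end{Theorem}

Both proofs use a value of positions defined by Conway's simplicity rule \cite{C}. The definition is in the spirit of the chilling of Go endgames \cite{BW}. For Theorem~\ref{th1} we combine this value with the weighting method of Bujt\'as \cite{B}. Two ideas are taken from Versteegen \cite{V}: replacing three arms by a leaf, and lowering the weight of certain dominated vertices near leaves.

Section 2 introduces the value and the weights. In Section 3 we describe Dominator's moves, prove a weighted form of the $3/5$ bound, study its cases of equality, and deduce the theorems. Section 4 lists what remains open.

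\section{Preliminaries}

\subsection{The value of a position}

For reals $a<b$, let $\langle a,b\rangle$ be the largest integer in the open interval $(a,b)$, and let $\langle a,b\rangle^-$ be the smallest one. If the interval contains no integer, both symbols denote its unique dyadic rational of least denominator. Each rule picks the best point of the interval under a fixed ranking of the dyadic rationals. Hence the number $x$ picked by either rule has the following properties.

\begin{itemize}
\item[(S1)] Let $z$ be a multiple of $2^{-i}$, where $i\ge0$. If $a\ge z-2^{-i}$ and $b>z$, then $x\ge z$. If $a<z$ and $b\le z+2^{-i}$, then $x\le z$.
\item[(S2)] Let the same rule pick $x'$ from $(a',b')$. If $a<x'$ and $x<b'$, then $x\le x'$. Indeed, otherwise both numbers would lie in both intervals.
\item[(S3)] If $x$ has denominator $2^i>1$, then $a\ge x-2^{-i}$ and $b\le x+2^{-i}$. Moreover, $b\le\fl{x}+1$ always holds for the first rule, and $a\ge\ce{x}-1$ for the second.
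\end{itemize}

A \emph{position} in a graph $G$ is a set $W\subseteq V(G)$, regarded as the set of undominated vertices. Put $W_v=W\setminus N[v]$. If $W_v\ne W$, then $v$ is \emph{legal} and $W_v$ is an \emph{option} of $W$. The \emph{value} is defined by $\nu(\emptyset)=0$ and
$$\nu(W)=\big\langle \max\nu(W_v),\ 2+\min\nu(W_v)\big\rangle,$$
where $v$ runs over the legal moves. The \emph{lower value} $\nu^-$ is defined in the same way with the second rule. We write $\nu(G)$ for $\nu(V(G))$. By definition,
\begin{equation}\label{e1}
\nu(W_v)<\nu(W)<\nu(W_v)+2
\end{equation}
for every legal $v$, and likewise for $\nu^-$. The right inequality is trivial for illegal $v$.

\begin{lem}\label{value}
The functions $\nu$ and $\nu^-$ are well defined and have the following properties.
\begin{itemize}
\item[$(i)$] Both are monotone with respect to inclusion.
\item[$(ii)$] If no closed neighborhood meets both $A$ and $B$, then $\nu(A\cup B)=\nu(A)+\nu(B)$, and the same holds for $\nu^-$.
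\item[$(iii)$] $\nu(A\cup B)\le\nu(A)+\nu(B)$ for all $A$ and $B$.
\item[$(iv)$] $\fl{\nu^-(G)}\le\gamma_g(G)\le\fl{\nu(G)}$ and $\ce{\nu^-(G)}\le\gamma'_g(G)\le\ce{\nu(G)}$.
\end{itemize}
\end{lem}

\begin{proof}
All parts are proved by induction on the sizes of the positions. Empty positions are trivial.

$(i)$ The argument is the same for both rules. Let $u,v$ be legal in $W$. By induction, $\nu(W_u)<\nu((W_u)_v)+2\le\nu(W_v)+2$, so $\nu(W)$ is defined. Now let $A\subseteq W$. If $v$ is legal in $A$, then $\nu(A_v)\le\nu(W_v)<\nu(W)$. If $v$ is legal in $W$, then $\nu(A)<\nu(A_v)+2\le\nu(W_v)+2$. Apply (S2).

$(ii)$ Let $x$ be the sum of the two values, and let $(a,b)$ be the interval belonging to $A\cup B$. Every legal move affects exactly one of $A$ and $B$, so $a<x<b$ by induction. If $x$ has denominator $2^i>1$, then one summand has denominator at least $2^i$. By (S3) we get $a\ge x-2^{-i}$ and $b\le x+2^{-i}$, so $x$ is picked. If $x$ is an integer, then (S3) gives $b\le x+1$ for the first rule and $a\ge x-1$ for the second, and again $x$ is picked.

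$(iii)$ Placing $A$ and $B$ in two disjoint copies of $G$ gives a position of value $x=\nu(A)+\nu(B)$. Put $W=A\cup B$. For $v$ legal in $W$ we have $\nu(W_v)\le\nu(A_v)+\nu(B_v)<x$. For $v$ legal in $A$ we have $\nu(W)<\nu(W_v)+2\le\nu(A_v)+\nu(B)+2$, and symmetrically for $B$. Apply (S2).

$(iv)$ We prove the bounds for all positions. By (S3), Dominator can move to an option with $\nu\le\fl{\nu(W)}-1$. By \eqref{e1}, every option has $\fl{\nu}\le\ce{\nu(W)}-1$. This gives the upper bounds. Similarly, Staller can move to an option with $\nu^-\ge\ce{\nu^-(W)}-1$, and every option has $\ce{\nu^-}\ge\fl{\nu^-(W)}-1$.
\end{proof}

Part $(i)$ corresponds to the Continuation Principle of \cite{KWZ}. Part $(iii)$ is related to the Cutting and Union Lemmas of \cite{DHKK}, where the numbers $1$, $3/2$ and $7/4$ below appear as weights of paths.

We record three consequences of \eqref{e1}, (S3) and (S1), in this order.
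\begin{itemize}
\item[(V1)] $\fl{\nu(W)}\le1+\ce{\nu(W_v)}$ for every $v$.
\item[(V2)] If $\nu(W)$ is not an integer, then some option has value at least $\fl{\nu(W)}$.
\item[(V3)] A set of one, two or three vertices inside a closed neighborhood has value at most $1$, $3/2$ or $7/4$, respectively.
\end{itemize}

The next lemma is Versteegen's reduction \cite{V}, stated for values.

\begin{lem}\label{triple}
If $G$ arises from $G'$ by deleting a leaf $\ell$ and attaching three arms to its neighbor $y$, then $\nu(G)\le\nu(G')+3$.
\end{lem}

\begin{proof}
Let the arms be $s_i\ell_i$, $i=1,2,3$. For $W\subseteq V(G')-\ell$, let $P$ be the position in $G$ formed by $W$ and the three arms, and let $P'=W\cup\{\ell\}$ in $G'$. Subsets of $V(G')-\ell$ have the same value in both graphs. We prove $\nu(P)\le\nu(P')+3$ by induction on $|W|$, using (S2).

For every legal $v\in V(G')-\ell$ we have $\nu(P_v)\le\nu(P'_v)+3$. This holds by induction if $v\ne y$, and by Lemma~\ref{value}$(iii)$ if $v=y$. Since $P'_\ell\supseteq P'_y$, it follows that $\nu(P)<\nu(Q)+5$ for every option $Q$ of $P'$.

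It remains to show that the options of $P$ given by $s_1$ and $\ell_1$ have value less than $\nu(P')+3$. The first has value at most $\nu(W-y)+3/2+3/2$, and $W-y$ is an option of $P'$. In the second, play $s_2$. By \eqref{e1}, its value is less than
$$2+\nu\big((W-y)\cup\{s_3\}\big)+\nu(\{\ell_3\}).$$
The position in the middle term is the same game as $(W-y)\cup\{\ell\}$ in $G'$, so its value is at most $\nu(P')$.
\end{proof}

\subsection{Marked forests}

We use the colors of \cite{B}. Undominated vertices are \emph{white}. A dominated vertex is \emph{blue} if it has a white neighbor, and \emph{red} otherwise. Deleting the red vertices and the edges between blue vertices does not change the game. We always do so, and all degrees refer to the resulting \emph{residual forest}. Note that a vertex keeps its neighbors while it is white.

From now on a \emph{leaf} is a white vertex of degree 1, and a \emph{B-leaf} is a blue one. A \emph{stem} is a neighbor of a leaf. An \emph{arm at $y$} consists of a white stem of degree 2 adjacent to $y$, together with its other neighbor, which is a leaf.

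A \emph{flag} is a subtree joined to the rest of the forest by a single edge. This edge goes from a blue vertex of the flag, its \emph{root}, to a white vertex, its \emph{host}. There are four kinds, named after their weights.
\begin{itemize}
\item A \emph{10-flag} consists of the root and a leaf.
\item A \emph{16-flag} consists of the root and an arm.
\item A \emph{32-flag} consists of the root and a \emph{long arm}. A long arm at $y$ is formed by a white neighbor $t$ of $y$ of degree 3, a leaf adjacent to $t$, and a 16-flag with host $t$.
\item A \emph{44-flag} consists of the root, an arm and a long arm.
\end{itemize}
A \emph{unit} is a component formed by a blue vertex and a leaf. It has value 1 and weight 10. A \emph{hook} is a component formed by a blue vertex and an arm. It has value $3/2$ and weight 16.

A \emph{marked forest} $F$ is a residual forest in which some disjoint flags, units and hooks are marked. These three words refer below to marked objects. The unmarked vertices form the \emph{core} and have weight 6 each. The total weight is $\Phi(F)$. We require the following.
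\begin{itemize}
\item[(M1)] Every host is in the core, and every core vertex has a neighbor in the core.
\item[(M2)] The host of a 16-flag is not a stem of degree 2.
\item[(M3)] The host of a 10-flag has an arm.
\item[(M4)] No vertex has three arms.
\end{itemize}

After a move we may change the marking, and we may delete one of two B-leaves with the same neighbor. We may also replace a union of components of value at most $k$ by $k$ units, or one of value at most $k+3/2$ by $k$ units and a hook ($k\ge0$ an integer). None of these operations decreases the value. A move, or a sequence of moves, \emph{gains} $g$ if in this way we can reach a marked forest of weight at most $\Phi(F)-g$. For example, replacing two hooks by three units gains 2.

\begin{lem}\label{small}
The white vertices of a 10-, 16-, 32- or 44-flag have value at most $1$, $3/2$, $3$ or $4$, respectively. The white vertices of a 16-flag together with its host have value at most $2$.
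\end{lem}

\begin{proof}
The first three bounds follow from (V3) and Lemma~\ref{value}$(iii)$. For a 44-flag, playing one of its two blue vertices leaves value at most $7/2$, and any other move leaves at most $3$. In the last position every option has value at most $3/2$, and one has value 1. In both cases (S1) applies.
\end{proof}

When a host becomes dominated, its flags are \emph{released}: they become components, which we replace by units and hooks. By Lemma~\ref{small} this never increases the weight. A set of flags is \emph{heavy} if it contains a 32-flag, a 44-flag or two 16-flags. Releasing a heavy set gains 2.

A move is \emph{exceptional} if it plays the leaf of a 10-flag, or the leaf of an arm at the host of a 10-flag.

\begin{lem}\label{six}
Every non-exceptional move gains 6. If it dominates a leaf outside the core, it gains 8. Every exceptional move can be followed by a move such that the two together gain 22.
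\end{lem}

\begin{proof}
A played core vertex turns red, which gains 6. A move in a unit gains 10, and so does playing the root of a 10-flag. In a hook, the blue vertex gains 6 and the other vertices gain 16.

For the remaining flags, let $y$ be the root and $s\ell$ the arm. Let the long arm consist of $t$, its leaf $m$ and the 16-flag $y's'\ell'$. The table shows what is left of the flag after each move. The vertices listed in the third column join the core.
\begin{center}
\begin{tabular}{cllc}
flag & move & remainder & weight\\ \hline
16 & $y$ & unit & 10\\
 & $s$ or $\ell$ & $y$ & 6\\ \hline
32 & $y$ & unit, hook & 26\\
 & $y'$ & $y$, two units & 26\\
 & $t$ or $m$ & $y$, hook & 22\\
 & $s'$ or $\ell'$ & $y,t,m,y'$ & 24\\ \hline
44 & $y$ & two units, hook & 36\\
 & $y'$ & $y,s,\ell$, two units & 38\\
 & $s$ or $\ell$ & $y,t,m$, 16-flag & 34\\
 & $t$ or $m$ & $y,s,\ell$, hook & 34\\
 & $s'$ or $\ell'$ & $y,s,\ell,t,m,y'$ & 36
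\end{tabular}
\end{center}
Conditions (M1), (M2) and (M4) persist because white vertices keep their neighbors. Condition (M3) can be broken only by an exceptional move.

If the leaf of a 10-flag is played, answer with the stem of an arm at its host. If the leaf of such an arm is played, answer with the root of the flag. In both cases the host is dominated and both the flag and the arm disappear, which gains $10+12$.
\end{proof}

\section{Proof of the theorems}

\subsection{Dominator's moves}

A \emph{branch} at a core vertex $z$ is a component of $F-z$ that contains a core neighbor of $z$. It is a \emph{leg of length $j$} if the following hold:
\begin{itemize}
\item its core vertices form a path $u_1\dots u_j$, where $j\le4$ and $u_1$ is adjacent to $z$;
\item if $j\ge2$, then $u_j$ is white and the set of flags at $u_{j-1}$ and $u_j$ is not heavy.
\end{itemize}

A \emph{site} is a core vertex $z$, possibly with a distinguished core neighbor $p$ called its \emph{parent}, that satisfies three conditions.
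\begin{itemize}
\item All branches at $z$ not containing $p$ are legs. These are the legs of the site.
\item There are at least two legs, or there is one leg, $p$ exists, and the branch at $p$ containing $z$ is not a leg.
\item If $p$ is white, it has a core neighbor other than $z$. If moreover there are at least two legs, then $p$ is not a stem of degree 2.
\end{itemize}

Sites are found as follows. Let $r$ be a blue core vertex, or a vertex of maximum core degree in a core component of order at least 3. Root the tree at $r$, and let $X$ be a branch at $r$ that is not a leg. Choose a core vertex $z\in X$, as far from $r$ as possible, such that $z$ and its descendants do not form a leg. Then $z$ with its parent is a site. If instead all branches at $r$ are legs and there are at least two, then $r$ is a site without a parent.

\begin{lem}\label{moves}
At every site $z$, at least one of the following cases occurs, with the stated conclusion.
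\begin{itemize}
\item[$(a)$] The only leg has length 1. Then playing $z$ gains 14, or playing $p$ gains 18.
\item[$(b)$] There are at least two legs, and among them is a leg of length 1, or a leg of length 2 with a 16-flag at its last vertex, or two legs of length 4. Then playing $z$ gains 14, 16 or 18, respectively.
\item[$(c)$] There are at least two legs, and all legs have length 2 and end in leaves. Then some move gains 14.
\item[$(d)$] There is a leg of length 4, and either no other leg or another leg of length 2 or 3.
\item[$(e)$] There is a leg $xs\ell$ of length 3 and another leg of length 2 or 3.
\end{itemize}
In cases $(d)$ and $(e)$ Dominator has a move, called a \emph{trap}, that gains 12. The trap and any non-exceptional reply together either gain 24, or gain 18 and leave a move that gains 18. The only possible exception is the reply $x$ in case $(e)$, for which they gain 20.
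\end{lem}

\begin{proof}
If a site has a single leg, its length is 1 or 4. Hence the list is complete.

$(a)$ If the leg is a B-leaf, playing $p$ turns three core vertices red. Otherwise the flags at $z$ and on the leg form a heavy set, and playing $z$ gains $12+2$.

$(b)$ Playing $z$ gains 6 and separates the legs from the rest of the forest. In a leg of length $1,2,3,4$, the core vertices that remain white have value at most $0,1,3/2,7/4$ by (V3). By Lemma~\ref{value}$(iii)$, the flags on the legs can be counted as if they were released. So the legs contribute
\begin{equation}\label{e2}
6,\quad 2,\quad 2,\quad 4
\end{equation}
to the gain, respectively, and a heavy set of flags contributes 2 more. Two legs of length 4 contribute $48-36=12$ together. A leg of length 2 with a 16-flag at its last vertex contributes $28-20=8$ by Lemma~\ref{small}.

$(c)$ If the stem of some leg is blue, play the stem of another leg. This gains 12 and turns the first leg into a unit, which gains 2. Otherwise every leg is an arm or a long arm, since by (M3) no leg carries a 10-flag. If there are at least four legs, or three legs of which at least two are long arms, then playing $z$ gains 14 by \eqref{e2}.

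By (M4), two possibilities remain. If there are two arms and one long arm, play the stem of an arm. If there are exactly two legs, play either stem. In both cases, mark $z$ and its remaining legs as a flag with host $p$. This gains $12+2$, and (M1) and (M2) hold by the definition of a site. If $p$ is blue or absent, the new flag is released at once.

$(d)$ Let the leg be $wxs\ell$. The trap is $s$. It threatens to play $z$, turning $z,w,x$ red. If one of these three vertices turns red without being played, the two moves gain 24. This covers the replies $w$ and $z$. So we only have to consider the reply $x$, in the case where it makes $w$ a B-leaf of the white vertex $z$.

If there is no other leg, playing $p$ turns $p,z,w$ red. Otherwise play the last but one vertex of the other leg. For length 2 this also turns $w$ red, and for length 3 it creates a second B-leaf at $z$. Each of these moves gains 18.

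$(e)$ The trap is the last but one vertex of the other leg. From then on, $z$ is dominated or has a B-leaf. So playing $s$ would gain 18, because $s$ and $\ell$ turn red and $x$ turns red or becomes a second B-leaf at $z$. As in $(d)$, we only have to consider the replies $s$, $\ell$ and $x$. The reply $s$ gains 12. After $\ell$, either $s$ is red too, or playing $z$ turns $z,x,s$ red. The reply $x$ gains $6+2$ by \eqref{e2}.
\end{proof}

\subsection{The upper bound for marked forests}

\begin{lem}\label{upper}
Every marked forest $F$ satisfies $10\nu(F)\le\Phi(F)$. If some move gains $g$, then
\begin{equation}\label{e3}
10\fl{\nu(F)}\le\Phi(F)+14-g.
\end{equation}
\end{lem}

\begin{proof}
We prove by induction on $\Phi=\Phi(F)$ that
$$\mbox{(A)}\quad 10\fl{\nu(F)}\le\Phi\qquad\mbox{and}\qquad\mbox{(B)}\quad 10\ce{\nu(F)}\le\Phi+4 .$$
Inequality \eqref{e3} follows from (V1) and (B) for the forest reached. By Lemma~\ref{six} and induction, a non-exceptional move leads to a position with $10\fl{\nu}\le\Phi-6$. An exceptional move leads to one with
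\begin{equation}\label{e4}
10\fl{\nu}\le10+(\Phi-22)+4=\Phi-8 .
\end{equation}
So (B) follows from (V2) if $\nu(F)$ is not an integer, and from (A) otherwise.

We turn to (A). By \eqref{e3}, it suffices to find a move that gains 14. A hook provides such a move. If $F$ consists of units, (A) is clear. So consider a component of the core.

Suppose first that it has two vertices. By (M3) it carries no 10-flag. If it carries no flag, replace it by a unit and use induction. If its flags form a heavy set, playing either vertex gains 14. If it carries a single 16-flag, then by (M2) the vertex other than the host is blue, and playing the root of the flag gains 18.

If the component has at least three vertices, it contains a site. By Lemma~\ref{moves} we may assume that Dominator has a trap, leading to a marked forest $F_1$ with $\Phi(F_1)\le\Phi-12$. By Lemma~\ref{moves}, induction, \eqref{e3} and \eqref{e4}, every option of $F_1$ has $10\fl{\nu}\le\Phi-20$. By (V2), or by (A) for $F_1$ if its value is an integer, we get $10\ce{\nu(F_1)}\le\Phi-10$. Now (V1) gives (A).

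Finally, apply (A) to $k$ disjoint copies of $F$. This gives $10\fl{k\nu(F)}\le k\Phi$ for all $k$, and hence $10\nu(F)\le\Phi$.
\end{proof}

\subsection{Structural lemmas for tight trees}

A marked forest $F$ is \emph{tight} if it is connected, has a nonempty core and no 10-flag, and satisfies $10\nu(F)=\Phi(F)$. Since $\Phi(F)$ is even and $\nu(F)$ is dyadic, $\nu(F)$ is then an integer and $10\mid\Phi(F)$. By \eqref{e3}, \emph{no move in a tight tree gains more than 14.} From now on, 10-flags are marked only to exhibit a gain that is too large.

A \emph{round} in a tight tree $F$ consists of a move in the core that gains 14 or is a trap, followed by a reply that leaves value at least $\nu(F)-2$.

\begin{lem}\label{round}
Every such first move can be completed to a round. A round gains 20 and no more, and every component of the result is tight or a unit. Case $(d)$ of Lemma~\ref{moves} does not occur in a tight tree, and in case $(e)$ the reply is $x$.
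\end{lem}

\begin{proof}
Let $m=\nu(F)$. After the first move the value lies strictly between $m-2$ and $m-1$, by \eqref{e1} and Lemma~\ref{upper}. So (V2) provides the reply. By Lemma~\ref{upper} the two moves cannot gain more than 20. By \eqref{e3} they cannot gain 18 and leave a move that gains 18. Lemmas~\ref{six} and~\ref{moves} now give the statements about traps and show that the gain is 20. Thus equality holds in Lemma~\ref{upper} for the result, and hence for each of its components. It does not hold for a hook.
\end{proof}

A stem $s$ is \emph{good} for a neighbor $q$ if its neighbors other than $q$ are a leaf and at most one further vertex, and this further vertex, if present, has an arm. A core vertex $q$ is \emph{rich} if it is adjacent to a leaf or has two good stems. We need two facts about marked forests without 10-flags.

\begin{itemize}
\item[(R1)] When a core vertex $q$ is played, each good stem of $q$ contributes 2 to the gain. Indeed, the stem and its leaf become a unit or can be marked as a 10-flag. So playing a rich vertex gains 10.
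\item[(R2)] If $q$ is blue and rich after a round, then it was rich before the round, with the same leaf or stems. Indeed, the neighbors of $q$ and the arms involved are white, and so they have kept their neighborhoods.
\end{itemize}

\begin{lem}\label{rich}
In a tight tree, every blue core vertex is rich.
\end{lem}

\begin{proof}
Let $F$ be a counterexample of least weight, and let $v$ be a blue core vertex that is not rich. By minimality and (R2), $v$ cannot remain in the core after a round.

Root $F$ at $v$. Case $(e)$ of Lemma~\ref{moves} occurs at no site of this rooted tree, because the 20 points of that round are gained without $v$ turning red. Case $(d)$ does not occur by Lemma~\ref{round}.

\medskip\noindent\textbf{Case 1.} Some branch at $v$ is not a leg.

Choose such a branch $X$, with weight divisible by 10 if possible. Play a round at a site in $X$. Its first move gains 14 without counting $v$. So $v$ turns red in the reply, and since the reply gains only 6, the reply is $v$.

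Let $Y$ be another branch at $v$. After the round its first vertex is blue, and $Y$ is a tight component of unchanged weight. If $Y$ were a leg, its first vertex would now be a B-leaf. This vertex is rich by minimality, so $Y$ could be replaced by a unit with a further gain, which is impossible. Hence every branch other than $X$ is not a leg and has weight divisible by 10. The blue vertex $v$ hosts no flag, so $X$ has weight $4$ modulo 10. By the choice of $X$, there is no other branch.

Thus $v$ is a B-leaf. Its neighbor $u$ is a blue core vertex after the round, and so it is rich. By (R2), $u$ is adjacent in $F$ to a leaf or to a stem. Playing $u$ in the first case, and the stem in the second, turns $v$ and two more core vertices red. This gains 18, a contradiction.

\medskip\noindent\textbf{Case 2.} All branches at $v$ are legs.

A leg of length 1 carries a flag, as $v$ is not adjacent to a leaf. Suppose there is only one leg. If it has length at least 2, playing its second vertex gains 18. Otherwise, playing the root of one of its flags gains 18. So there are at least two legs, and $v$ is a site.

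In case $(c)$ the legs are arms or long arms, and then $v$ is rich. So we are in case $(b)$. Since no move gains 16, there is a leg $Y$ of length 1. If its flags form a heavy set, playing $v$ gains $6+6+2+2=16$. Hence $Y$ is a single vertex with one 16-flag. By Lemmas~\ref{value}$(iii)$, \ref{small} and~\ref{upper},
$$10\nu(F)\le20+\Phi(F-Y)=\Phi(F)-2,$$
a contradiction.
\end{proof}

\begin{lem}\label{noleaf}
If the first move of a round gains 14, then the reply dominates no leaf.
\end{lem}

\begin{proof}
The reply gains only 6. If it dominates a leaf, then by Lemma~\ref{six} this leaf $\ell$ is in the core. The reply is $\ell$ itself, since playing its stem $s$ gains 12. After the round $s$ is a blue core vertex, so it is rich by Lemma~\ref{rich}. By (R2), before the round $s$ had, besides $\ell$, a second leaf or two good stems. By (R1), playing $s$ would have gained 16.
\end{proof}

A \emph{cluster} is a tree built as follows. Start with a tree of core vertices, called \emph{centers}, which may be white or blue. Attach two arms, lying in the core, to each center, and let the white centers host any number of 16-flags. By \emph{trimming} a center whose only legs are its two arms we mean the move of Lemma~\ref{moves}$(c)$. It gains 14 and creates a 16-flag or a hook.

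\begin{lem}\label{cluster}
\begin{itemize}
\item[$(i)$] A cluster containing a 16-flag is not tight.
\item[$(ii)$] A tight tree has no white core vertex $v$ of degree at least 2 with the following property: one neighbor $q$ of $v$ is rich, and every component of $F-v$ not containing $q$ is a 16-flag or a cluster joined to $v$ at a center.
\end{itemize}
\end{lem}

\begin{proof}
In both parts take a counterexample of least weight. The reply to a trimming move dominates no leaf by Lemma~\ref{noleaf}. It is not a center either, since playing a center gains 10.

$(i)$ If there is only one center, trimming it creates at least two hooks and gains 16. Otherwise trim an end vertex of the tree of centers, and complete the round. The reply is the blue vertex of a 16-flag or of a hook, and at least one other 16-flag or hook remains. So some component of the result is a hook or a cluster containing a 16-flag. This contradicts Lemma~\ref{round} or minimality.

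$(ii)$ If there is no cluster at $v$, then playing $q$ also turns $v$ red, and gains 16 by (R1). Otherwise trim a center farthest from $v$ in one of the clusters, and complete the round.

If the reply is $v$, it leaves a hook or a cluster containing a 16-flag, which is impossible by $(i)$. If the reply is a neighbor of $v$, then $v$ turns red, which gains too much, or blue. In the latter case $v$ is adjacent to no leaf and to at most one stem, contrary to Lemma~\ref{rich}.

So $v$ stays white, and its other neighbors still lead to 16-flags or clusters. We check that $q$ stays rich. If $q$ is blue, this is Lemma~\ref{rich}. If $q$ is white, it keeps its neighbors, and no leaf has been dominated by the reply. The further neighbor of a good stem can then lose its arm only by being played, in which case the stem has degree 2 and is still good. Thus we have a counterexample of smaller weight.
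\end{proof}

\subsection{Finalizing the proofs}

\paragraph{Proof of Theorem~\ref{th1}}
An all-white isolate-free forest of order $n$ in which no vertex has three arms is a marked forest of weight $6n$. By Lemmas~\ref{triple} and~\ref{upper} and induction, $\nu(G)\le3n/5$ for every isolate-free forest $G$. In view of Lemma~\ref{value}$(ii)$ and $(iv)$, the second assertion of the theorem follows from this claim:
\begin{center}
\emph{every tree $T$ of order $n\ge2$ with $\nu(T)=3n/5$ belongs to $\cT$.}
\end{center}

We use induction on $n$. If some vertex has three arms, apply Lemma~\ref{triple} and the induction hypothesis. Otherwise $T$ is tight, so $5\mid n$, and we show that $T$ is a cluster. For $n=5$ we have $T=P_5$, since playing a stem with two leaves would gain 18. So let $n\ge10$. We first prove an auxiliary statement.

\medskip\noindent$(*)$ \emph{Let $Y$ be a tree of order less than $n$ with one blue vertex $u$, all other vertices white, and nothing marked. If $Y$ is tight, then $Y$ is a cluster and $u$ is a center.}

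\medskip
The vertex $u$ is rich by Lemma~\ref{rich}, and $Y$ has at least five vertices. So $u$ has degree at least 2. Also, $u$ is not a stem of degree 2 whose other neighbor has an arm, since marking a 10-flag would contradict Lemma~\ref{upper}. Hence making $u$ white produces no vertex with three arms. By monotonicity the all-white tree is tight, so it belongs to $\cT$ by induction. A member of $\cT$ in which no vertex has three arms is a cluster. By the two restrictions above, $u$ is a center. This proves $(*)$.

\medskip
Root $T$ at a vertex of maximum degree and take a site $z$. Case $(a)$ of Lemma~\ref{moves} needs a flag or a blue vertex, and case $(d)$ is excluded by Lemma~\ref{round}. In case $(b)$, since no move gains 16, \eqref{e2} shows that the legs have lengths $(1,2)$ or $(1,3)$. In case $(c)$ they have lengths $(2,2)$. If none of these cases applies, all legs have length 2 or 3, and we are in case $(e)$. Two legs of length 3 are impossible, as the reply $x$ would also turn the first vertex of the other leg red. So the lengths are $(2,3)$ or $(2,2,3)$. In each of the five cases $z$ has a parent $p$, because $n\ge10$.

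For the lengths $(2,3)$, the round makes $z$ a B-leaf that is not rich. For $(2,2,3)$, after the round $z$ and its remaining arm can be marked as a 16-flag, with a further gain. Both are impossible.

In the other three cases Dominator's move gains 14. For $(1,2)$ it leaves a unit, for $(1,3)$ a hook, and for $(2,2)$ a 16-flag with host $p$. Complete the round.

Suppose that the reply is a core vertex $v$. By Lemma~\ref{noleaf}, $v$ has degree at least 2 in $T$. Let $q$ be its neighbor on the path to $z$. Every branch of $T$ at $v$ not containing $q$ becomes a tight component. By $(*)$, it is a cluster joined to $v$ at a center. If $q=z$, then $q$ is clearly rich in $T$. Otherwise $q$ is a blue core vertex after the round, so it is rich in $T$ by Lemma~\ref{rich} and (R2). This contradicts Lemma~\ref{cluster}$(ii)$.

So the reply is the blue vertex of the hook or of the 16-flag. In particular, the lengths are not $(1,2)$. Let $Y$ be obtained from $T$ by deleting $z$ and its legs. After the round, $Y$ is a tight component whose only blue vertex is $p$. By $(*)$, $Y$ is a cluster with center $p$. For the lengths $(2,2)$, it follows that $T$ is a cluster.

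For the lengths $(1,3)$, take a center of $Y$ farthest from $z$. It is a site of $T$ with lengths $(2,2)$, and the argument just given shows that $T$ is a cluster. This is impossible, as $z$ is a stem of degree 3. The claim is proved.

\medskip
For trees, the first assertion of the theorem is due to Henning and L\"owenstein \cite{HL}. We include a short proof for forests. Let all components of $G$ belong to $\cT$. Then $G$ has $2n/5$ leaves, $2n/5$ stems and $n/5$ other vertices, which we call \emph{nodes}. Ignore the edges of the initial trees $H$, and regard their vertices as roots. Each root has two children and every other node has three. Call a child \emph{fresh} if neither it nor any of its descendants has been played. An unplayed node with a fresh child is a legal move.

Staller ensures that, before each turn of Dominator, every unplayed node has at least two fresh children. A move of Dominator may take one fresh child from each of several ancestors of the played vertex. All of these except the highest had three fresh children. If the highest is unplayed and has only one fresh child left, Staller plays it. Otherwise she plays an unplayed node all of whose ancestors have been played, as long as unplayed nodes exist. Neither move takes a fresh child from an unplayed node.

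Hence all nodes are eventually played. In addition, each leaf or its stem is played. So the game lasts at least $3n/5$ moves. \qed

\paragraph{Proof of Theorem~\ref{th2}}
A \emph{lollipop} consists of a 5-cycle $abcde$ and a vertex $x$ adjacent to $a$. Let $G_k$ consist of $k$ disjoint lollipops and a vertex $h$ adjacent to their $k$ vertices $x$. It has order $6k+1$, and minimum degree 2 for $k\ge2$. Throughout this proof, value means $\nu^-$, and we use Lemma~\ref{value}$(i)$ and $(ii)$ freely.

Three applications of (S1) give the following bounds. Two consecutive vertices of a cycle have value at least $3/2$, since one option has value 1. The set $\{b,c,d,e\}$ has value at least 2, since all its options are nonempty. The whole cycle has value at least 3, since $x$ leaves $\{b,c,d,e\}$ and every move leaves two consecutive vertices.

Consider positions in which each cycle is either \emph{full}, meaning all white, or \emph{short}, meaning that only $a$ is white. Let $\beta$ count 3 for each full cycle and 1 for each short one. A lollipop is \emph{open} if its vertex $x$ is white. If some lollipop is open, then $h$ is legal and leaves value at least $\beta$, so the position has value greater than $\beta$.

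\medskip\noindent\textbf{Claim 1.} \emph{If $h$ is not white and at least two lollipops are open, the value is at least $\beta+1/2$.}

\medskip
By (S1), it suffices to show that every option has value greater than $\beta-3/2$. This is clear for $h$. A move in a lollipop $L$ leaves two consecutive white vertices if the cycle of $L$ was full. So that cycle loses at most $3/2$ of its share of $\beta$. The other lollipops together have value greater than their share, as one of them is open. Claim 1 follows.

\medskip\noindent\textbf{Claim 2.} \emph{If $h$ is white and at least three lollipops are open, the value is at least $\beta+1$.}

\medskip
We use induction on the number of full cycles. By (S1), it suffices to show that every option has value greater than $\beta-1$. This is clear for $h$, so consider a move in a lollipop $L$. By Claim 1, the white vertices of the other lollipops have value at least their share of $\beta$ plus $1/2$. This suffices if the cycle of $L$ is short. If it is full, there are three cases up to symmetry.
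\begin{itemize}
\item The move $x$ leaves value at least $2+(\beta-3)+1/2$.
\item After $a$ or $b$, the move $x$ is still legal, because $h$ is white. It leaves value at least $3/2+(\beta-3)+1/2=\beta-1$.
\item After $c$, the move $d$ is legal and makes the cycle short. By induction, it leaves value at least $(\beta-2)+1=\beta-1$.
\end{itemize}
In the last two cases \eqref{e1} gives the required strict inequality. Claim 2 follows.

\medskip
Claim 2 gives $\nu^-(G_3)\ge10$. By Lemma~\ref{value}, the disjoint union of $t$ copies of $G_3$ has $\gamma_g\ge10t$, and its order is $19t$.

For the connected example, take $t$ copies of $G_4$, choose one vertex $x$ in each, and join the chosen vertices by a path. Consider the position formed by all vertices except the chosen ones. The new edges play no role in it, so it splits into $t$ independent positions. Each has three open lollipops and $\beta=12$, and hence value at least 13. Therefore this graph of order $25t$ has $\gamma_g\ge13t$. \qed

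\section{Concluding remarks}

Theorem~\ref{th1} settles the case of equality only for forests. Lemmas~\ref{value} and~\ref{triple} hold for all graphs, but the search for a site and the divisibility argument in Lemma~\ref{rich} need acyclicity. There are further extremal graphs with cycles, such as $C_5$ and those discussed in \cite{V}. We have not solved the following problem.

\begin{op}
Determine all isolate-free graphs $G$ of order $n$ with $\gamma_g(G)=3n/5$.
\end{op}

Let $c$ be the least constant such that $\gamma_g(G)\le(c+o(1))n$ for all graphs with $\delta(G)\ge2$. Conjecture~\ref{conBIK} would have given $c=1/2$. By Theorem~\ref{th2} and \cite{PV},
$$\frac{10}{19}\le c\le\frac{10}{17},$$
and the exact value is open. The graphs of Theorem~\ref{th2} have no Hamiltonian path, so they do not affect Rall's conjecture (see \cite{BIK}) that $\gamma_g(G)\le\ce{n/2}$ for traceable graphs.

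\end{document}
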